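\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\com}{\mathbb C}
\newcommand{\intg}{\mathbb Z}
\newcommand{\proj}{\mathbb P}
\newcommand{\alg}{\overline\rat}
\newcommand{\G}{\mathcal G}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{Norm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\x}{\mathbf x}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{The inverse problem for the Weil height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd's inverse problem asks which algebraic numbers are Mahler measures. We solve the corresponding problem for the Weil height,
on projective space of any dimension, and we determine which sufficiently large powers of a given number are Mahler measures.
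We also answer a question of Schinzel by proving that $1+\sqrt{17}$ is not the Mahler measure of an algebraic number,
although all of its higher powers are.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alg$ be the algebraic closure of $\rat$ in $\com$. For each prime $p$ we fix an extension $|\cdot|_p$ of the $p$-adic absolute
value to $\alg$, and we let $|\cdot|_\infty=|\cdot|$ be the complex modulus. Suppose that $\x=(x_0,\ldots,x_N)$ is a non-zero vector whose
coordinates lie in a finite Galois extension of $\rat$ with group $\Gamma$. Put
\begin{equation} \label{HeightDef}
	H_p(\x)=\prod_{\sigma\in\Gamma}\max_i|\sigma x_i|_p^{1/|\Gamma|}\quad\text{and}\quad H(\x)=\prod_{p\leq\infty}H_p(\x).
\end{equation}
These numbers are independent of the choices made. By the product formula, $H$ defines a function on $\proj^N(\alg)$, the
{\it Weil height}. For an algebraic number $\alpha$ we write $H(\alpha)=H(1,\alpha)$, and its {\it Mahler measure} is
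$$M(\alpha)=H(\alpha)^{\deg\alpha}.$$
A value of $M$ will simply be called a {\it measure}.

The {\it inverse problem}, studied by Boyd \cite{BoydInverse}, is to recognize the measures among the real algebraic numbers.
Adler and Marcus \cite{AM} showed that a measure is an algebraic integer that exceeds the moduli of its other conjugates.
Boyd \cite{BoydPerron} showed that this is not sufficient, since no conjugate of a measure $\beta$ has modulus less than $\beta^{-1}$.
Dixon and Dubickas \cite{DD} proved that a unit which is a measure is the measure of a unit in its own Galois closure,
so that Northcott's Theorem reduces the problem for units to a finite search. Schinzel \cite{Schinzel} found that a quadratic measure need not come from its own
field, and he asked whether $1+\sqrt{17}$ is a measure. His question is recorded as open in \cite{Smyth} and \cite{FPZ}.

The inverse problem may equally be posed for the height. As $H(\alpha^m)=H(\alpha)^m$ for $m\geq 1$, a positive number is the height of an algebraic
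number precisely when one of its positive integer powers is a measure. Dill \cite{Dill} counted the values of $H$ on numbers of a fixed degree, but
no criterion appears to be known when the degree is free. Here Northcott's Theorem is of no help. Even for a unit, the method of \cite{DD} examines one power
at a time and so cannot exclude all of them. Our first result solves this problem in every dimension.

\begin{thm} \label{Heights}
	There is an algorithm which, given a positive real algebraic number $\eta$ and an integer $N\geq 1$, decides whether
	$\eta=H(P)$ for some $P\in\proj^N(\alg)$, and produces such a point if there is one.
\end{thm}

The algorithm comes from an explicit criterion, Theorem \ref{Criterion} below, which involves only linear inequalities with rational coefficients
among the logarithms of the absolute values of $\eta$. A refinement of the method identifies the powers that are measures.

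\begin{thm} \label{Powers}
	Given a real algebraic number $\beta>1$, one can compute positive integers $m_0$ and $d_1,\ldots,d_r$, where $r\geq 0$, such that the following hold for all $m\geq 1$.
	\begin{enumerate}[(i)]
		\item If $\beta^m$ is a measure then some $d_i$ divides $m$.
		\item If some $d_i$ divides $m$ and $m\geq m_0$ then $\beta^m$ is a measure.
	\end{enumerate}
\end{thm}

This leaves finitely many exponents undecided, so we do not solve the inverse problem for $M$ itself. The threshold $m_0$ cannot be
removed from the statement, as we see from the answer to Schinzel's question.

\begin{thm} \label{SchinzelThm}
	Let $m$ be a positive integer. Then $(1+\sqrt{17})^m$ is a measure if and only if $m\geq 2$.
\end{thm}

For units with large Galois group our criterion takes a simple form. After passing to a power, the conditions of Adler, Marcus and Boyd become sufficient.

\begin{thm} \label{Generic}
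	Let $\eta>1$ be a real algebraic unit of degree $d\geq 3$ whose Galois group contains the alternating group $A_d$. Then $\eta$ is the height of an
	algebraic number if and only if all of its other conjugates lie in the annulus $\eta^{-1}<|z|<\eta$.
\end{thm}

In section \ref{ReductionSection} we move the problem into a single number field, at the price of allowing arbitrary roots of its elements.
In section \ref{Proofs} we replace the resulting infinite search by linear programming and prove Theorems \ref{Heights} and \ref{Powers}.
Section \ref{Applications} contains the proofs of Theorems \ref{SchinzelThm} and \ref{Generic}. We freely use the standard algorithms for Galois groups,
prime ideals and $S$-units of number fields (see \cite{Cohen}).

\section{Reducing to a single number field} \label{ReductionSection}

Let $\G$ be the quotient of $\alg^\times$ by its torsion subgroup. We write it additively, so that it is a vector space over $\rat$ on which
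$\gal(\alg/\rat)$ acts, and we write $[\alpha]$ for the class of $\alpha$. For $p\leq\infty$, the formula $\ell_p([\alpha])=\log|\alpha|_p$ defines a $\rat$-linear
map $\ell_p:\G\to\real$. In particular, $H_p$ and $H$ are defined on $\G^{N+1}$. The class of an algebraic integer is called {\it integral}.

If $K$ is a finite Galois extension of $\rat$, let $\G_K$ be the subspace spanned by the classes of elements of $K^\times$. On $\G_K^{N+1}$ we may
evaluate \eqref{HeightDef} with $\Gamma=\gal(K/\rat)$. We define a projection $\pi_K:\G\to\G_K$ by
\begin{equation*}
	\pi_Kx=\frac{1}{[L:K]}\sum_{\tau\in\gal(L/K)}\tau x,
\end{equation*}
where $L\supseteq K$ is finite and Galois over $\rat$ with $x\in\G_L$. This map preserves integrality and, because $K$ is normal, it commutes with
the Galois action. We apply it to vectors coordinatewise.

\begin{thm} \label{Reduction}
	Let $K$ be a finite Galois extension of $\rat$ and $\x\in\G^{N+1}$. If a positive integer power of $H_\infty(\x)$ lies in $K$ then
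	$H_\infty(\pi_K\x)=H_\infty(\x)$.
\end{thm}

The use of a norm to the Galois closure of a measure is due to Dixon and Dubickas \cite{DD}. Roots of such norms were used by Samuels \cite[Theorem 2.1]{Samuels} to lower
Mahler measures, and the operators $\pi_K$ are studied by Fili and Miner \cite{FM}. To prove Theorem \ref{Reduction} we express the number $H_\infty(\x)$ itself as an
element of $\G$. From now on, $c$ denotes complex conjugation.

\begin{lem} \label{Class}
	If $x\in\G$ then $\ell_\infty(x)=0$ if and only if $(1+c)x=0$. Moreover, suppose that $\x\in\G_L^{N+1}$ and $\Gamma=\gal(L/\rat)$.
	If $i(\sigma)$ is the least index $i$ maximizing $\ell_\infty(\sigma x_i)$ then
	\begin{equation} \label{ClassEq}
		[H_\infty(\x)]=\frac{1}{|\Gamma|}\sum_{\sigma\in\Gamma}\sigma x_{i(\sigma)}.
	\end{equation}
\end{lem}
\begin{proof}
	We have $(1+c)[\alpha]=[|\alpha|^2]$, and the only positive root of unity is $1$. This gives the first statement.
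	Since $i(c\sigma)=i(\sigma)$, both sides of \eqref{ClassEq} are fixed by $c$. They also have the same image under $\ell_\infty$.
	Hence their difference $z$ satisfies $2z=(1+c)z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reduction}]
	Choose $L\supseteq K$ as in Lemma \ref{Class}. The left side of \eqref{ClassEq} lies in $\G_K$ and so is fixed by $\pi_K$.
	Applying first $\pi_K$ and then $\ell_\infty$, we get
	\begin{equation*}
		\log H_\infty(\x)=\frac{1}{|\Gamma|}\sum_{\sigma\in\Gamma}\ell_\infty(\sigma\pi_Kx_{i(\sigma)})\leq\log H_\infty(\pi_K\x).
	\end{equation*}
	The opposite inequality follows by averaging
	\begin{equation*}
		\max_i\ell_\infty(\sigma\pi_Kx_i)\leq\frac{1}{[L:K]}\sum_{\tau\in\gal(L/K)}\max_i\ell_\infty(\sigma\tau x_i)
	\end{equation*}
	over $\sigma\in\Gamma$.
\end{proof}

The projection can decrease $H_p$ at a prime $p$, so Theorem \ref{Reduction} says nothing directly about $H$. The next lemma shows that
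a loss of this kind can always be restored.

\begin{lem} \label{Integral}
	Let $N\geq 1$. A positive number $\eta$ is the height of a point of $\proj^N(\alg)$ if and only if $\eta=H_\infty(\x)$ for some
	$\x\in\G^{N+1}$ with integral coordinates.
\end{lem}
\begin{proof}
	Suppose that $\eta=H(P)$. Replacing each zero coordinate of $P$ by a copy of a non-zero one does not alter the height. The fractional ideal
	generated by the coordinates becomes principal in a finite extension. After dividing by a generator, the coordinates are algebraic integers
	and $H_p=1$ for all primes $p$, as required.

	Conversely, suppose that $\x$ has integral coordinates. For each prime $p$, the number $H_p(\x)$ is a rational power of $p$ which is at most $1$,
	and it equals $1$ for all but finitely many $p$. Take a prime with $H_p(\x)<1$ and let $w$ be a root of $pX^2-X+p$. Both roots have absolute value $1$
	at $\infty$ and at all primes other than $p$, while their $p$-adic absolute values are $p$ and $p^{-1}$. For $t\in\rat$ put
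	$$\x_t=(x_0+t[w],x_1,\ldots,x_N).$$
	Then $H_q(\x_t)=H_q(\x)$ for all $q\neq p$, including $q=\infty$. On the other hand, $\log H_p(\x_t)/\log p$ is an average of finitely many functions
	$\max\{a\pm t,b\}$ with $a,b\in\rat$, and the sign $+$ occurs. This function is continuous, piecewise linear with rational coefficients, negative at $0$
	and unbounded above. It therefore has a rational zero, at which $H_p(\x_t)=1$. Treating the primes one after another, we reach a vector of height $H_\infty(\x)$.
\end{proof}

\section{Proofs of Theorems \ref{Heights} and \ref{Powers}} \label{Proofs}

Fix a finite Galois extension $K$ of $\rat$ with group $G$, a finite set $T$ of primes, and $S=T\cup\{\infty\}$. Let $U\subseteq\G_K$ be the subspace spanned by the
$T$-units of $K$, that is, by the elements that are units at all primes not above $T$. We extend the action of $G$ and the maps $\ell_p$ linearly to $U_\real=U\otimes_\rat\real$.

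Although $U$ has finite dimension, its subsets of bounded height are in general infinite. Furthermore, in a basis of $U$ the coefficients of $\ell_\infty$ are logarithms,
so that elimination in such a basis would require us to test determinants of logarithms for vanishing. We avoid both difficulties by using two different rational structures on
$U_\real$. An {\it admissible system} in the unknowns $x_0,\ldots,x_N$ is a finite list of conditions, each of one of the forms
\begin{equation} \label{Forms}
	y=0,\qquad \ell_p(y)\leq 0\quad(p\in T),\qquad \ell_p(y)<0\quad(p\in S),
\end{equation}
where $y=a_0x_0+\cdots+a_Nx_N-u$ with given $a_i\in\rat[G]$ and $u\in U$.

\begin{lem} \label{Linear}
	An admissible system has a solution in $U^{N+1}$ if and only if it has a solution in $U_\real^{N+1}$. There is an algorithm that decides whether this is the case.
\end{lem}
\begin{proof}
	For $p\in T$, the map $\ell_p/\log p$ takes rational values on $U$. So the conditions of the first two forms define a polyhedron which is rational with respect to a basis
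	of $U^{N+1}$. The rational points of such a polyhedron are dense in it, and conditions of the third form are open. This proves the first statement.

	Let $D_p\subseteq G$ be the decomposition group of $|\cdot|_p$. Let $W$ be the space of functions $f:S\times G\to\real$ whose values sum to zero and which satisfy
	$f(p,\delta\sigma)=f(p,\sigma)$ for all $\delta\in D_p$. By Dirichlet's $S$-unit theorem, the map
	\begin{equation*}
		\lambda:U_\real\to W,\qquad \lambda(x)(p,\sigma)=\ell_p(\sigma x),
	\end{equation*}
	is an isomorphism. Since $\lambda(\tau x)(p,\sigma)=\lambda(x)(p,\sigma\tau)$, the group $G$ acts by permuting coordinates. We now take the numbers
	$\lambda(x_i)(p,\sigma)$ as real unknowns and adjoin the equations defining $W$. This yields a system of linear equations and inequalities whose coefficients are
	rational and whose constant terms are logarithms of positive algebraic numbers. Fourier--Motzkin elimination (see \cite[\S 12.2]{Schrijver}), which applies to strict and weak inequalities alike,
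	reduces its solvability to finding the signs of finitely many rational combinations of the constant terms. Each of these signs is found by comparing a real algebraic
	number with $1$.
\end{proof}

It is essential that $\ell_\infty(y)=0$ is not among the conditions \eqref{Forms}. For instance, if $K$ is a cyclic cubic field and $T$ is empty, then $\ell_\infty$ vanishes on a line in $U_\real$
but at no non-zero point of $U$. Lemma \ref{Class} allows us to write such a condition as $(1+c)y=0$ instead. With this in mind, we obtain the criterion
mentioned in the introduction.

\begin{thm} \label{Criterion}
	Let $\eta\in K$ be a positive real algebraic integer, let $T$ be the set of primes dividing its norm, and let $N\geq 1$. Then $\eta$ is the height of a point of $\proj^N(\alg)$ if and only if
	there are non-empty sets $I_\sigma\subseteq\{0,\ldots,N\}$, for $\sigma\in G$, such that the following system, in which $i(\sigma)=\min I_\sigma$, has a solution in $U_\real^{N+1}$.
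	\begin{enumerate}[(i)]
		\item $\sum_{\sigma\in G}\sigma x_{i(\sigma)}=|G|\,[\eta]$,
		\item $\ell_p(\sigma x_j)\leq 0$ for all $p\in T$, all $\sigma$ and all $j$,
		\item $(1+c)\sigma(x_j-x_{i(\sigma)})=0$ for all $\sigma$ and all $j\in I_\sigma$,
		\item $\ell_\infty(\sigma(x_j-x_{i(\sigma)}))<0$ for all $\sigma$ and all $j\notin I_\sigma$.
	\end{enumerate}
\end{thm}
\begin{proof}
	The system is admissible, so if it is solvable then Lemma \ref{Linear} provides a solution $\x\in U^{N+1}$. Its coordinates are integral by (ii). By (iii) and (iv),
	$I_\sigma$ is the set of indices $i$ maximizing $\ell_\infty(\sigma x_i)$. Now (i) and \eqref{ClassEq} show that the positive numbers $H_\infty(\x)$ and $\eta$ have the same class.
	They are therefore equal, and Lemma \ref{Integral} applies.

	Conversely, suppose that $\eta$ is a height. By Lemma \ref{Integral} and Theorem \ref{Reduction}, we have $\eta=H_\infty(\x)$ for some $\x\in\G_K^{N+1}$ with integral coordinates.
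	Then \eqref{ClassEq} writes $|G|\,[\eta]$ as a sum of integral classes. As $\eta$ is a $T$-unit, every coordinate that occurs in this sum lies in $U$.
	We replace the remaining coordinates by copies of one that occurs. This leaves $H_\infty(\x)$ unchanged and makes $\x$ an element of $U^{N+1}$.
	If $I_\sigma$ is the set of maximizing indices for the new vector, then (i)--(iv) hold by Lemma \ref{Class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Heights}]
	Every height is an algebraic integer, by Lemma \ref{Integral} and \eqref{ClassEq}, so we may assume that $\eta$ is one. Take $K$ to be the Galois closure of $\rat(\eta)$.
	There are finitely many families $(I_\sigma)$ in Theorem \ref{Criterion}, and we test each of them by Lemma \ref{Linear}. If some test succeeds,
	we list the points of $\proj^N(\alg)$ and compute their heights until we meet $\eta$.
\end{proof}

For Theorem \ref{Powers} we must keep track of degrees, which Lemma \ref{Integral} does not do. We first dispose of two simple cases.
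If $\beta$ is not an algebraic integer then we take $r=0$. Suppose next that $\beta$ is an algebraic integer with a rational power, which happens exactly when all quotients of its
conjugates are roots of unity. Then the conjugates of $\beta^m$ all have the same modulus, so by \cite{AM} the number $\beta^m$ is a measure if and only if it lies in $\intg$. We take $r=m_0=1$ and
let $d_1$ be the least such exponent.

For the rest of this section, $\beta$ is an algebraic integer with no rational power, $K$ is the Galois closure of $\rat(\beta)$, and $T$ is the set of primes dividing the norm of $\beta$.
Let $k$ be a subfield of $K$, let $\gamma\in k^\times$, and let $\fa$ be a non-zero integral ideal of $k$ such that $\gamma\fa$ is also integral. For $m\geq 1$,
we say that $(k,\gamma,\fa)$ is an {\it $m$-datum} if the following hold, where $\sigma$ runs over the embeddings of $k$ in $\com$.
\begin{enumerate}[(a)]
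	\item $\beta^m=\norm(\fa)\prod_\sigma\max\{1,|\sigma\gamma|\}$.
	\item If the set $Z=\{\sigma:|\sigma\gamma|=1\}$ is non-empty, then $k$ has an automorphism $\iota$ such that $\iota\gamma=\gamma^{-1}$, $\iota\fa=\gamma\fa$, and
	$c\sigma=\sigma\iota$ for all $\sigma\in Z$.
\end{enumerate}
Writing $A=\{\sigma:|\sigma\gamma|>1\}$, we may restate (a) as
\begin{equation} \label{DatumEq}
	\norm(\fa)\prod_{\sigma\in A}\sigma\gamma=\pm\beta^m.
\end{equation}
Since $\beta^m$ is irrational, both $A$ and its complement are non-empty. In particular, $\gamma\neq\pm1$, so $\iota$ is not the identity. Also, the ideal of $K$ generated by $\beta^m$
is $\prod_{\sigma\in A}\sigma(\gamma\fa)\prod_{\sigma\notin A}\sigma\fa$. Hence only primes above $T$ divide $\fa$ or $\gamma\fa$.

For a monic polynomial $g\in\com[X]$, let $\mu(g)$ be the product of $\max\{1,|z|\}$ over its zeros $z$. If $f$ is the monic minimal polynomial of $\alpha$ over $k$, and its
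coefficients generate the fractional ideal $\fa^{-1}$, then Gauss' Lemma gives
\begin{equation} \label{Gauss}
	H(\alpha)^{[k(\alpha):\rat]}=\norm(\fa)\prod_\sigma\mu(\sigma f).
\end{equation}

\begin{lem} \label{Necessary}
	Suppose that $M(\alpha)=\beta^m$. Let $k=K\cap\rat(\alpha)$, define $f$ and $\fa$ as in \eqref{Gauss}, and put $\gamma=f(0)$. Then $(k,\gamma,\fa)$ is an $m$-datum and
	\begin{equation} \label{Termwise}
		\mu(\sigma f)=\max\{1,|\sigma\gamma|\}
	\end{equation}
	for every embedding $\sigma$ of $k$.
\end{lem}
\begin{proof}
	Let $n=\deg f$. Since $K$ is Galois, $f$ remains irreducible over $K$ (see \cite[Lemma 2.2]{Samuels}), so that $[\gamma]=n\pi_K[\alpha]$. By \eqref{Gauss}, the number
	$H_\infty(1,\alpha)^{\deg\alpha}=\prod_\sigma\mu(\sigma f)$ lies in $K$. Theorem \ref{Reduction} therefore yields
	\begin{equation*}
		\prod_\sigma\mu(\sigma f)=H_\infty(1,\gamma)^{[k:\rat]}=\prod_\sigma\max\{1,|\sigma\gamma|\}.
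	\end{equation*}
	This proves (a). It also proves \eqref{Termwise}, because each factor on the left is at least the corresponding factor on the right.

	Now let $\sigma\in Z$ and extend it to $\rat(\alpha)$. By \eqref{Termwise}, all zeros of $\sigma f$ have modulus $1$, so $c\sigma(\alpha)=\sigma(\alpha^{-1})$.
	Hence $\alpha\mapsto\alpha^{-1}$ defines an automorphism $\iota$ of $\rat(\alpha)$, and $c\sigma=\sigma\iota$. As $K$ is normal, $\iota$ preserves $k$.
	The minimal polynomial of $\alpha^{-1}$ over $k$ is then $\iota f=\gamma^{-1}X^nf(1/X)$. Comparing constant terms and coefficient ideals, we obtain
	$\iota\gamma=\gamma^{-1}$ and $\iota\fa=\gamma\fa$.
\end{proof}

In the other direction, we perturb a binomial. A related construction, for numbers with no conjugates on or near the unit circle, is given by Dill \cite{Dill}.

\begin{lem} \label{Sufficient}
	One can compute a constant $C$, depending only on $K$ and $T$, with the following property. If $\beta^m>C$, and there is an $m$-datum such that
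	$\bigl|\log|\sigma\gamma|\bigr|\geq\log 2$ for all $\sigma\notin Z$, then $\beta^m$ is a measure.
\end{lem}
\begin{proof}
	Fix a prime $q\notin T$ that splits completely in $K$, put $Q=q\prod_{p\in T}p$, and let $\fq$ be a prime of $k$ above $q$. Consider the polynomials
	$X^3+tX^2+\gamma$ modulo $\fq$, for $t\in\mathbb F_q$. None of them vanishes at $0$, and each of the $q-1$ other residues is a root for exactly one $t$.
	So we may fix $t$ for which there is no root. Choose $b_0\in\fa^{-1}$ such that $b_0\fa$ is prime to every $p\in T$, such that $b_0\equiv t$ modulo $\fq$, and such that $b_0\equiv 0$
	modulo the other primes above $q$. These properties depend only on the class of $b_0$ modulo $Q\fa^{-1}$.

	Let $\omega_1,\ldots,\omega_e$ be an integral basis of $k$ and $R=\max_\sigma\sum_j|\sigma\omega_j|$. We take $C$ to be the largest value of $(4QR)^e|\mathrm{disc}\,k|^{1/2}$
	over the subfields $k$ of $K$. By (a) and Minkowski's Theorem, there is a non-zero $u\in Q\fa^{-1}$ with $|\sigma u|<\max\{1,|\sigma\gamma|\}/(4R)$ for all $\sigma$.
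	Reducing the coordinates of $b_0$ in the basis $u\omega_1,\ldots,u\omega_e$ modulo $1$, we find an element $b$ with the same properties as $b_0$ and with
	\begin{equation} \label{Small}
		|\sigma b|<\tfrac14\max\{1,|\sigma\gamma|\}\quad\text{for all }\sigma.
	\end{equation}
	Put $\tilde b=0$ if $Z$ is empty, and $\tilde b=\gamma\,\iota(b)$ otherwise. By (b), the element $\tilde b$ also lies in $\fa^{-1}$ and satisfies \eqref{Small}. It vanishes modulo $\fq$,
	since a non-trivial automorphism moves every prime above $q$. Therefore
	$$f(X)=X^3+bX^2+\tilde bX+\gamma$$
	is irreducible over $k$. Because $\fa$ and $b\fa$ are coprime, its coefficients generate $\fa^{-1}$.

	We claim that $f$ satisfies \eqref{Termwise}. If $\sigma\notin Z$ then $|\sigma b|+|\sigma\tilde b|<\bigl||\sigma\gamma|-1\bigr|$. By the triangle inequality, the zeros of $\sigma f$ then lie all
	outside the unit circle if $|\sigma\gamma|>1$, and all inside it if $|\sigma\gamma|<1$. If $\sigma\in Z$, write $v=\sigma b$, so that $\sigma\tilde b=\sigma(\gamma)\overline v$. A zero $z$ of
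	$\sigma f$ then satisfies $|z|^2|z+v|=|1+\overline vz|$. Since
	$$|z+v|^2-|1+\overline vz|^2=(|z|^2-1)(1-|v|^2)$$
	and $|v|<1$, this forces $|z|=1$. The claim follows.

	If $\alpha$ is a zero of $f$, then \eqref{Gauss} now shows that $\beta^m=M(\alpha)^s$ with $s=[k(\alpha):\rat(\alpha)]$. It remains to recall that a power of a measure is a measure, a result of
	Dubickas \cite{Dubickas}. Indeed, choose $j\geq 1$ so that $F=\rat(\alpha^j)$ has least degree, and let $\delta$ be the norm of $\alpha$ from $\rat(\alpha)$ to $F$. Then $\delta$ is a root of unity times
	$\alpha^{[\rat(\alpha):F]}$. By minimality $\delta^s$ generates $F$, and so $M(\delta^s)=M(\alpha)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Powers}]
	The {\it type} of a datum consists of the field $k$, the sets $A$ and $Z$, the automorphism $\iota$ if $Z$ is non-empty, and the sets $P_0$ and $P_1$ of primes dividing $\fa$ and $\gamma\fa$.
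	We can list a finite collection of candidates containing every type: we require only that $A$ and $Z$ be disjoint, that $c\sigma=\sigma\iota$ on $Z$, and that $P_0$ and $P_1$ lie above $T$.

	Fix a candidate. Let $\Lambda$ be the group of triples $(m,\gamma,\fa)$, with $m\in\intg$, $\gamma$ a $T$-unit of $k$ and $\fa$ a fractional ideal, such that $\fa$ is supported on $P_0$,
	$\gamma\fa$ is supported on $P_1$, and \eqref{DatumEq} holds. If $Z$ is non-empty, we also require that $\iota\gamma=\gamma^{-1}$ and $\iota\fa=\gamma\fa$. This group is the kernel of an
	explicit homomorphism of finitely generated abelian groups, so we can compute generators for it. The data of the given type are exactly the elements of $\Lambda$ at which all of the homomorphisms
	\begin{equation} \label{Positive}
		\begin{gathered}
			m,\qquad \ord_\fp\fa\quad(\fp\in P_0),\qquad \ord_\fp(\gamma\fa)\quad(\fp\in P_1),\\
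			\log|\sigma\gamma|\quad(\sigma\in A),\qquad -\log|\sigma\gamma|\quad(\sigma\notin A\cup Z)
		\end{gathered}
	\end{equation}
	are positive.

	We first decide whether there is such an element. Extend $\iota$ and the embeddings $\sigma$ to elements of $G$, and consider the following conditions on $x_0,x_1\in U$,
	in which $\fp$ runs over the primes of $k$ above $T$.
	\begin{enumerate}[(1)]
		\item $x_0$ and $x_1$ are fixed by $\gal(K/k)$, and $\sum_{\sigma\in A}\sigma x_1+\sum_{\sigma\notin A}\sigma x_0=[\beta]$.
		\item $\ord_\fp x_i$ is positive for $\fp\in P_i$ and zero otherwise.
		\item $\ell_\infty(\sigma(x_1-x_0))$ is positive for $\sigma\in A$ and negative for $\sigma\notin A\cup Z$.
		\item If $Z$ is non-empty then $(1+\iota)(x_1-x_0)=0$ and $\ord_\fp(\iota x_0-x_1)=0$ for all $\fp$.
	\end{enumerate}
	On $k^\times$, each $\ord_\fp$ is a negative multiple of some $\ell_p\circ\tau$ with $\tau\in G$, so these conditions form an admissible system. A datum of the given type, with $\fa^h=(a)$ for some $h\geq 1$, yields the solution
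	$x_0=[a]/(hm)$, $x_1=x_0+[\gamma]/m$. Conversely, given a solution, there are $m\geq 1$ and $a_0,a_1\in k^\times$ with $mx_i=[a_i]$. The triple $(m,a_1/a_0,(a_0))$ satisfies the equations of $\Lambda$
	up to roots of unity, so a positive multiple of it is a datum of the given type. Hence Lemma \ref{Linear} tells us which candidates occur as types.

	For each one that occurs, let $d$ be the positive generator of the image of $m:\Lambda\to\intg$. These integers are our $d_1,\ldots,d_r$, and (i) follows from Lemma \ref{Necessary}.

	To prove (ii), fix a type that occurs and write $\Lambda$ additively. By searching, we find $\xi\in\Lambda$ at which \eqref{Positive} are all positive, and $\zeta\in\Lambda$ with first coordinate $d$.
	Let $e$ be the first coordinate of $\xi$. Each positive multiple $m$ of $d$ has the form $ue+vd$ with $u\geq 0$ and $0\leq v<e/d$. Once $m$ exceeds a computable bound, we have $\beta^m>C$, and every homomorphism in
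	\eqref{Positive} is at least $\log 2$ at $u\xi+v\zeta$. This element is then an $m$-datum to which Lemma \ref{Sufficient} applies.
\end{proof}

\section{Schinzel's number and generic units} \label{Applications}

We now turn to the two explicit results. In the first, we combine Lemma \ref{Necessary} with one step of the classical Schur--Cohn test for the zeros of a polynomial.

\begin{proof}[Proof of Theorem \ref{SchinzelThm}]
	Let $K=\rat(\sqrt{17})$, and let a prime denote the conjugate over $\rat$ of a number, an ideal or a polynomial. Put $\omega=(1+\sqrt{17})/2$ and $\beta=2\omega$. Then
	$$\omega=2.56\ldots,\qquad \omega'=-1.56\ldots,\qquad \omega^2-4=\omega.$$
	The ideal $\fp=2\intg+\omega\intg$ is prime, with $(2)=\fp\fp'$, $\fp\neq\fp'$ and $(\omega)=\fp^2$.

	Suppose first that $m\geq 2$ and let $\alpha$ be a zero of $g=2^mX^2+X+\omega^m$. The discriminant of $g$ is negative and $\omega^m$ is irrational, so $\alpha$ has degree $4$.
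	Since $\omega^m>2^m+1$ and $2^m>1+|\omega'|^m$, the zeros of $g$ lie outside the unit circle and those of $g'$ lie inside it. By \eqref{Gauss} with $\fa=(2^m)$, we get
	$M(\alpha)=4^m(\omega/2)^m=\beta^m$.

	Now assume that $M(\alpha)=\beta$, and take $k$, $f$, $\gamma$ and $\fa$ from Lemma \ref{Necessary}. As $A$ and its complement are non-empty, we have $k=K$. After replacing $\alpha$ by a conjugate,
	$|\gamma|>1>|\gamma'|$. By \eqref{Termwise}, the zeros of $f$ have modulus at least $1$ and those of $f'$ have modulus at most $1$. These polynomials are real and irreducible over $K$, so a zero of modulus $1$
	would make them reciprocal and give $\gamma=\pm1$. Hence there is no such zero.

	By \eqref{DatumEq} we have $\gamma=\pm\beta/\norm(\fa)$, so $\norm(\fa)$ lies between $|\beta'|=3.12\ldots$ and $\beta=5.12\ldots$. Since $5$ is inert in $K$, we find that $\norm(\fa)=4$ and
	$\gamma=\pm\omega/2$. As $\gamma\fa$ is integral, $\fa$ is either $(2)$ or $(\omega')$. Let $n=\deg f$, and write $g^*(X)=X^ng(1/X)$ for any polynomial $g$ of degree at most $n$.
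	Put $F=\pm2f$ in the first case and $F=\omega(f')^*$ in the second. With a suitable sign, both cases give
	$$F(X)=\omega+\cdots+2\varepsilon X^n,\qquad\varepsilon=\pm1.$$
	The coefficients of $F$ lie in $\intg[\omega]$ and generate the unit ideal. The zeros of $F$ lie outside the unit circle and those of $F'$ lie inside it.

	Neither $F$ nor $(F')^*$ vanishes on the closed unit disk. By the maximum principle, $|F^*|\leq|F|$ and $|F'|\leq|(F')^*|$ there. Since $\omega>2>|\omega'|$, neither of the polynomials
	\begin{equation*}
		D=\omega F-2\varepsilon F^*\quad\text{and}\quad D'=\omega'F'-2\varepsilon(F')^*
	\end{equation*}
	has a zero in the closed unit disk. The coefficients of $D$ lie in $\fp$, and $D(0)=\omega^2-4=\omega$.

	Suppose that $D$ is not constant, and write its leading coefficient as $e=2x+y\omega$ with $x,y\in\intg$. The location of the zeros gives $|e|<\omega$ and $|e'|<|\omega'|$. Then
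	$$|y|\sqrt{17}=|e-e'|<\omega+|\omega'|=\sqrt{17},$$
	so $y=0$. This leaves $|2x|<|\omega'|<2$, so that $e=0$, which is absurd. Therefore
	$$\omega F-2\varepsilon F^*=\omega\quad\text{and}\quad\omega F^*-2\varepsilon F=\omega X^n.$$
	Eliminating $F^*$ we obtain $F=\omega+2\varepsilon X^n$. But now all coefficients of $F$ lie in $\fp$, a contradiction.
\end{proof}

The last theorem illustrates the advantage of Theorem \ref{Criterion}, which allows us to construct a real solution in place of an algebraic number.

\begin{proof}[Proof of Theorem \ref{Generic}]
	Let $\eta=\eta_1,\eta_2,\ldots,\eta_d$ be the conjugates of $\eta$, let $K$ be the field they generate, and let $G$ act on the indices by $\sigma\eta_i=\eta_{\sigma(i)}$. Here $T$ is empty, so $W$ is the space of
	functions $f:G\to\real$ with sum zero and $f(c\sigma)=f(\sigma)$.

	Suppose that $\eta$ is a height and take a solution $(x_0,x_1)$ from Theorem \ref{Criterion}. Put $f=\lambda(x_1-x_0)$ and $A=\{\sigma:f(\sigma)>0\}$. Since $\sum_\sigma\sigma x_0=0$, condition (i) reads
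	\begin{equation} \label{UnitEq}
		|G|\log|\tau\eta|=\sum_{\sigma\in A}f(\tau\sigma)\quad\text{for all }\tau\in G.
	\end{equation}
	The positive values of $f$ thus sum to $|G|\log\eta$, and its negative values sum to $-|G|\log\eta$. It follows that $\eta^{-1}\leq|\eta_i|\leq\eta$ for all $i$. Equality for some $i\neq1$ would give a relation
	$[\eta_i]+[\eta_{c(i)}]=\pm2[\eta_1]$. However, the linear relations among the $[\eta_i]$ form a proper $G$-submodule of $\rat^d$ containing $(1,\ldots,1)$. The quotient of $\rat^d$ by this vector is irreducible,
	so every relation is a multiple of it. As $d\geq3$, the relation above is not such a multiple, and the inequalities are strict.

	For the converse, put $u_i=\log|\eta_i|/\log\eta$ for $2\leq i\leq d$, so that $-1<u_i<1$ and $\sum u_i=-1$. If no $u_i$ is positive then $\eta=M(\eta)$ and we are done, so assume that one of them is.
	Write $u_i^\pm=\max\{\pm u_i,0\}$ and
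	$$s=\sum_{i=2}^du_i^-=1+\sum_{i=2}^du_i^+.$$
	If $j$ is the number of negative $u_i$, then the two expressions for $s$ show that $s<j<d-s$. The non-empty intervals $(u_i^-,1-u_i^+)$ have left endpoints summing to $s$ and right endpoints summing to $d-s$.
	So we may choose $b_i$ in these intervals with $\sum b_i=j$. The numbers $a_i=b_i+u_i$ then lie in $(0,1)$ and have sum $j-1$.

	A point of $(0,1)^{d-1}$ whose coordinates sum to an integer $t$ is in the relative interior of the polytope whose vertices are the characteristic vectors of the $t$-element subsets of $\{2,\ldots,d\}$.
	It is therefore a convex combination of all of these vectors with positive weights. We apply this to $(a_i)$ and to $(b_i)$. For a $j$-element set $I\subseteq\{1,\ldots,d\}$, let $g(I)/\log\eta$ be the weight of
	$I\setminus\{1\}$ in $(a_i)$ if $1\in I$, and minus the weight of $I$ in $(b_i)$ if $1\notin I$. Then $g(I)$ is positive when $1\in I$ and negative otherwise, and
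	\begin{equation*}
		\sum_Ig(I)=0,\qquad\sum_{I\ni i}g(I)=\log|\eta_i|\quad(1\leq i\leq d).
	\end{equation*}
	Since $c(1)=1$, averaging $g(I)$ with $g(cI)$ preserves these properties, so we may assume that $g(cI)=g(I)$.

	Fix a set $J$ of $j$ indices and put $f(\sigma)=\binom dj g(\sigma J)$. As $G$ is transitive on the $j$-element sets, $f$ belongs to $W$ and satisfies \eqref{UnitEq} with $A=\{\sigma:1\in\sigma J\}$.
	Hence $(0,\lambda^{-1}f)$ solves the system of Theorem \ref{Criterion}, with $I_\sigma=\{1\}$ for $\sigma\in A$ and $I_\sigma=\{0\}$ otherwise.
\end{proof}

Some hypothesis on the Galois group is needed in Theorem \ref{Generic}. By Dirichlet's Theorem, a real biquadratic field contains a unit $\eta>1$ for which $(u_2,u_3,u_4)$ is close to $(1/2,-3/4,-3/4)$.
Its other conjugates lie in the required annulus. If $\eta$ were a height then \eqref{UnitEq} would hold with $1\leq|A|\leq 3$. When $|A|$ is $1$ or $3$, this gives $u_i\leq 0$ for all $i\geq 2$. When $|A|=2$, we have $\tau A=A$ for some $\tau\neq1$,
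and so $u_i=1$ for some $i\geq 2$. Hence $\eta$ is not the height of an algebraic number.

\end{document}
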